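\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand*{\veps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\sat}{sat}

\title{A short proof of the saturation bound\\ for the Erd\H{o}s--Szekeres problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A planar point set is saturated for convex $n$-gons if it is maximal among the sets in general position with no $n$ points in convex position. Dam\'asdi, Dong, Scheucher, and Zeng proved that for every $n \ge 7$ there is such a set with at most $(7/8)\cdot 2^{n-2}$ points. We give a short, self-contained proof of their theorem that needs no computer.

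By a separate argument, we also show that there are saturated sets with $O(n^{15})$ points.
\end{abstract}

\section{Introduction}\label{sec:intro}

A Ramsey-type theorem bounds the size of the largest structure that avoids a given pattern. The corresponding \emph{saturation problem} asks for the smallest structure that avoids the pattern although none of its extensions does. Such questions go back to the work of Erd\H{o}s, Hajnal, and Moon~\cite{EHM} on graphs. For planar point sets, they were raised by Dam\'asdi, Keszegh, Malec, Tompkins, Wang, and Zamora~\cite{DKMTWZ}.

\subsection{The Erd\H{o}s--Szekeres problem on convex polygons}

A planar set is \emph{in general position} if no three of its points are collinear, and an \emph{$n$-gon} is a set of $n$ points in convex position. Let $\ram_{\sf g}(n)$ be the largest size of a set in general position without an $n$-gon. Erd\H{o}s and Szekeres~\cite{ES35,ES61} proved that this number is finite and at least $2^{n-2}$, and conjectured that it equals $2^{n-2}$. Suk~\cite{Suk} showed that $\ram_{\sf g}(n) = 2^{n+o(n)}$.

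A set in general position is \emph{$n$-gon-saturated} if it has no $n$-gon, but every proper superset in general position has one. We write $\sat_{\sf g}(n)$ for the least size of such a set. Our main purpose is to give a simpler proof of the following result.

\begin{theorem}[Dam\'asdi, Dong, Scheucher, and Zeng~\cite{DDSZ}]\label{thm:main}
For every $n \ge 7$, we have $\sat_{\sf g}(n) \le \frac78 \cdot 2^{n-2} \le \frac78 \cdot \ram_{\sf g}(n)$.
\end{theorem}

The second inequality is the lower bound of~\cite{ES61}, so our task is to prove the first.

\subsection{From cups-versus-caps to convex polygons}

A set in general position is \emph{generic} if its points have distinct $x$-coordinates. List such a set from left to right, and call the segments between consecutive points its \emph{edges}. The set is a \emph{cup} if the slopes of its edges increase, and a \emph{cap} if they decrease. A \emph{$k$-cup} or \emph{$k$-cap} has $k$ points, and a set of one or two points counts as both a cup and a cap. A generic set is \emph{$(k,\ell)$-free} if it has no $k$-cup and no $\ell$-cap. It is \emph{$(k,\ell)$-saturated} if, in addition, no generic proper superset is $(k,\ell)$-free. The least size of a $(k,\ell)$-saturated set is denoted by $\sat_{\sf c}(k,\ell)$.

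The proof in~\cite{DDSZ} has three steps. It finds a $(4,5)$-saturated set of eight points, propagates the saving by a Pascal-type recursion, and substitutes the resulting sets as clusters into the construction of~\cite{ES61}. We keep this plan and the recursion, and simplify the other two steps.
\begin{itemize}
\item The eight-point set of~\cite{DDSZ} is verified by a program that runs through the cells of a line arrangement. We use a variant of that set and bound the size of all its $(4,5)$-free supersets at once, by looking at the leftmost point that ends a $3$-cap.
\item The substitution in~\cite{DDSZ} uses a rotation that depends on the added point. The clusters must therefore stay saturated under rotations, which takes a separate lemma and a stronger genericity hypothesis. The plane is then divided into disks, tubes, and six outer regions. We instead shear each cluster once, so that its vertical direction is tangent to the parabola carrying the clusters. Ordinary saturation then suffices, and we only distinguish whether or not the added point is near a cluster.
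\end{itemize}

\subsection{A polynomial upper bound}

It was left open in~\cite[Problem~8 and the comment after it]{DKMTWZ} whether $\sat_{\sf g}(n)$ is polynomial in $n$. To our knowledge, Theorem~\ref{thm:main} has been the best upper bound so far. A different construction answers the question.

\begin{theorem}\label{thm:poly}
For every $n \ge 15$, we have $\sat_{\sf g}(n) \le 35\binom{n+3}{5}^3 = O(n^{15})$.
\end{theorem}

This improves on Theorem~\ref{thm:main} only for large $n$, and it plays no part in our proof of that theorem.

\smallskip

Section~\ref{sec:cupcap} constructs small saturated sets for cups and caps, and Section~\ref{sec:gon} deduces Theorem~\ref{thm:main}. Section~\ref{sec:poly}, which can be read independently, proves Theorem~\ref{thm:poly}. We close with two problems in Section~\ref{sec:remarks}.

\section{Saturation for cups-versus-caps}\label{sec:cupcap}

Cups and caps are always listed from left to right. We begin with an observation from~\cite{ES35}. It holds because the shared point and its two neighbors form either a cup or a cap.

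\begin{observation}\label{obs:extend}
Suppose that a cup and a cap in a generic set have at least two points each, and that one of them ends where the other starts. Then one of them can be extended by a point of the other.
\end{observation}

All of the saving in Theorem~\ref{thm:main} comes from the next lemma.

\begin{lemma}\label{lem:eight}
We have $\sat_{\sf c}(5,4) = \sat_{\sf c}(4,5) \le 8$.
\end{lemma}

\begin{proof}
The equality follows by reflecting in the $x$-axis. For the inequality, let $A$ and $B$ consist of the points
\[
\begin{array}{llll}
a_1=(0,0), & a_2=(9,0), & a_3=(10,10), & a_4=(11,19),\\[2pt]
b_1=(25,-2), & b_2=(26,-1), & b_3=(27,-1), & b_4=(43,-20),
\end{array}
\]
shown in Figure~\ref{fig:eight}. The set $B$ is a cap. In $A$, the triple $a_2a_3a_4$ is a cap and the other three triples are cups. Slopes within $A$ and within $\{b_1,b_2,b_3\}$ are nonnegative, while slopes from $A$ to $B$ are negative. This gives the first two of the following facts.
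\begin{itemize}
\item[(i)] Two points of $A$ and one point of $B$ form a cap.
\item[(ii)] One point of $A$ and two of $b_1,b_2,b_3$ form a cup.
\item[(iii)] For $i,j \le 3$, the triple $a_ib_jb_4$ is a cap and the triple $a_4b_jb_4$ is a cup.
\end{itemize}
For (iii), the slopes of $b_jb_4$ are $-1,-\frac{19}{17},-\frac{19}{16}$. Those of $a_ib_j$ exceed $-1$, and those of $a_4b_j$ are $-\frac32,-\frac43,-\frac54$. In particular, $A \cup B$ is generic.

A $4$-cup has at most two points in $B$, so by (i) it would have to be $A$, which is not a cup. A $5$-cap meets $A$, so by (ii) it contains at most one of $b_1,b_2,b_3$. It would have to be $a_2a_3a_4b_jb_4$, contrary to (iii). Thus $A \cup B$ is $(4,5)$-free.

Now let $P \supseteq A \cup B$ be generic and $(4,5)$-free. We show that $|P| \le 8$. Let $w$ be the leftmost point of $P$ that ends a $3$-cap $uvw$ in $P$. Then $x(w) \le x(a_4) = 11$. The points to the left of $w$ contain no $3$-cap, so they form a cup and there are at most three of them.

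We first locate $w$. The triple $wb_1b_2$ is a cup, or else $wb_1b_2b_3b_4$ is a $5$-cap. Hence $vwb_1$ is a cap, or else $vwb_1b_2$ is a $4$-cup. Hence $wb_1b_4$ is a cup, or else $uvwb_1b_4$ is a $5$-cap. So $w$ lies above the line $b_1b_4$, whose equation is $x+y=23$, and in particular $w \ne a_3$. If $x(w)<10$, then $wa_3$ has slope less than $-1$ and $wa_3b_1b_2$ is a $4$-cup. Therefore $10 < x(w) \le 11$ and $y(w) > 12$.

It follows that $a_1a_3w$ is a cup. Also $a_2a_3w$ is a cap, or else $a_1a_2a_3w$ is a $4$-cup. If $z \in P$ lies to the right of $w$, then $a_1a_3wz$ is not a cup, so $a_2a_3wz$ is a $4$-cap. By Observation~\ref{obs:extend}, no $3$-cup starts at $z$. Thus the points to the right of $w$ form a cap, and $|P| \le 3+1+4 = 8$.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=0.13]
\draw[dashed] (0,23)--(46,-23);
\draw (0,0)--(9,0)--(10,10)--(11,19);
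\draw (25,-2)--(26,-1)--(27,-1)--(43,-20);
\foreach \x/\y in {0/0,9/0,10/10,11/19,25/-2,26/-1,27/-1,43/-20}
  \fill (\x,\y) circle (0.35);
\node[below] at (0,0) {$a_1$};
\node[below] at (9,0) {$a_2$};
\node[left] at (10,10) {$a_3$};
\node[right] at (11,19) {$a_4$};
\node[below left] at (25,-2) {$b_1$};
\node[above] at (26,-1) {$b_2$};
\node[right] at (27,-1) {$b_3$};
\node[right] at (43,-20) {$b_4$};
\end{tikzpicture}
\caption{The eight points and the line $x+y=23$.}
\label{fig:eight}
\end{figure}

The following recursion and its proof are from~\cite{DDSZ}. We include them to keep the argument complete.

\begin{lemma}\label{lem:pascal}
For $k,\ell \ge 3$, we have $\sat_{\sf c}(k,\ell) \le \sat_{\sf c}(k-1,\ell) + \sat_{\sf c}(k,\ell-1)$.
\end{lemma}

\begin{proof}
Let $L$ be $(k-1,\ell)$-saturated and let $R$ be $(k,\ell-1)$-saturated. Translate $R$ so that it lies to the right of $L$ and above all lines spanned by $L$, while $L$ lies below all lines spanned by $R$. A cup meeting $L$ has at most one point in $R$, and a cap meeting $R$ has at most one point in $L$. So $L \cup R$ is $(k,\ell)$-free.

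Suppose that it remains generic and $(k,\ell)$-free after a point $q$ is added. Either $q$ is to the left of all of $R$ or it is to the right of all of $L$, and by symmetry we assume the former. Then $L \cup \{q\}$ contains a $(k-1)$-cup, whose last point $w$ is to the left of $R$. In turn, $R \cup \{w\}$ contains an $(\ell-1)$-cap, which must start at $w$. Observation~\ref{obs:extend} now yields a $k$-cup or an $\ell$-cap, a contradiction.
\end{proof}

\section{Saturation for convex polygons}\label{sec:gon}

In this section we pass from cups and caps to polygons.

\begin{proposition}\label{prop:transfer}
Let $n \ge 5$, and let $X_i$ be $(i+1,n+1-i)$-saturated for $i=1,\dots,n-1$. Then there is an $n$-gon-saturated set with $\sum_i |X_i|$ points.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:transfer}]
Put $S_n = \sum_{i=1}^{n-1} \sat_{\sf c}(i+1,n+1-i)$, so that $\sat_{\sf g}(n) \le S_n$. The first and last terms of this sum equal $1$. A $5$-cap is $(3,6)$-saturated and a $5$-cup is $(6,3)$-saturated, so Lemma~\ref{lem:eight} gives
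\[
S_7 \le 1+5+8+8+5+1 = 28.
\]
Applying Lemma~\ref{lem:pascal} to the inner terms of $S_{n+1}$ gives $S_{n+1} \le 2S_n$. Hence $S_n \le 28 \cdot 2^{n-7} = \frac78 \cdot 2^{n-2}$ for all $n \ge 7$.
\end{proof}

We prepare for the proof of the proposition with two observations.

\begin{observation}\label{obs:far}
Let $X$ be $(k,\ell)$-saturated, where $k,\ell \ge 3$. Then $X$ contains a $(k-1)$-cup and an $(\ell-1)$-cap. Moreover, there is a bounded set $K \supseteq X$ such that, whenever $q \notin K$ and $X \cup \{q\}$ is generic, $q$ lies above all edge lines of some $(k-1)$-cup in $X$ or below all edge lines of some $(\ell-1)$-cap in $X$.
\end{observation}

\begin{proof}
If $q$ is to the left or to the right of all of $X$, then it is an end of the $k$-cup or $\ell$-cap that it creates, and deleting $q$ gives what we want. Choosing such a $q$ above, and then below, all lines spanned by $X$ proves the first assertion. If $x(q)$ lies in the horizontal range of $X$ and $|y(q)|$ is large, then $q$ is above all these lines or below all of them, so the first assertion applies.
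\end{proof}

\begin{observation}\label{obs:combine}
Let $U$ be a cup and $V$ a cap, with every point of $V$ higher than every point of $U$. Suppose that $V$ is above all lines spanned by $U$, and $U$ is below all lines spanned by $V$. Then $U \cup V$ is in convex position, and the edges of $U$ and $V$ are edges of its convex hull.
\end{observation}

Indeed, every edge line of $U$ or $V$ supports $U \cup V$, and if $U$ or $V$ is a single point, then it is the lowest or highest point. We call the two remaining edges of the hull the \emph{bridges}.

A point is \emph{beyond} an edge of a convex polygon if the line of that edge separates it from the interior of the polygon. Recall that the edges a point is beyond are consecutive, and that a point beyond exactly one edge can be added to the polygon as a new vertex.

\subsubsection*{Placing the clusters}

Let $v_i=(i^2,i)$. The affine map
\[
\sigma_i(x,y) = (x+2iy+i^2,\; y+i)
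\]
sends $v_j$ to $v_{i+j}$ and keeps horizontal lines horizontal. It sends the $y$-axis to the tangent of the parabola $x=y^2$ at $v_i$. Define
\[
\varphi_i(x,y)=\sigma_i(\veps x,\veps^2y), \qquad P_i=\varphi_i(X_i), \qquad P=P_1\cup\dots\cup P_{n-1}.
\]
Note that $P_1$ and $P_{n-1}$ are single points. For $2 \le i \le n-2$, let $D_i$ be the disk of radius $\delta$ around $v_i$. We first fix a small $\delta>0$, depending on $n$, and then take $\veps>0$ sufficiently small in terms of $\delta$ and the sets $X_i$.

As $\veps \to 0$, the cluster $P_i$ shrinks to $v_i$, and the lines it spans tend to the horizontal line through $v_i$. For small $\veps$, the map $\varphi_i$ preserves the left-to-right order of $X_i$, its cups and caps, and the upper and lower sides of the lines it spans. A \emph{transversal} is a sequence $p_1\dots p_{n-1}$ with $p_i \in P_i$. Since $v_1 \dots v_{n-1}$ is a cap, we obtain the following properties.
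\begin{itemize}
\item[(A)] A line spanned by $P_i$ has $P_j$ above it for $j>i$, and below it for $j<i$.
\item[(B)] Every transversal is a cap.
\end{itemize}
In particular, $P$ is in general position. By Observation~\ref{obs:far}, $P_i$ contains an $i$-cup if $i \le n-2$ and an $(n-i)$-cap if $i \ge 2$.

\subsubsection*{Adding a point}

Call $q \notin P$ \emph{admissible} if $P \cup \{q\}$ is in general position and each set $X_i \cup \{\varphi_i^{-1}(q)\}$ is generic.

\begin{proposition}\label{prop:near}
If an admissible point $q$ lies in a disk $D_i$, then $P \cup \{q\}$ contains an $n$-gon.
\end{proposition}

\begin{proof}
Suppose first that, for some $p \in P_i$, the line $pq$ has a point $a \in P_{i-1}$ and a point $b \in P_{i+1}$ on the same side. Take a transversal through $a,p,b$ and regard it as a convex $(n-1)$-gon. The line $pq$ supports this polygon at $p$, so $q$ is beyond exactly one of the edges $ap$ and $pb$. Since $\delta$ is small, $q$ is beyond no other edge, and we have an $n$-gon.

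Otherwise, every line spanned by $P_i \cup \{q\}$ separates $P_{i-1}$ from $P_{i+1}$. Apply $\sigma_i^{-1}$ to the whole picture. Now $P_i$ is a copy of $X_i$ scaled along the axes, so it is $(i+1,n+1-i)$-saturated. The set $P_i \cup \{q\}$ is near the origin. The clusters $P_{i-1}$ and $P_{i+1}$ are near $(1,-1)$ and $(1,1)$, they still span nearly horizontal lines, and they keep their cups and caps. Both lie to the right of $P_i \cup \{q\}$, so a line through a point of this set that separates them has $P_{i+1}$ above it and $P_{i-1}$ below it. Thus (A) holds for the three sets $P_{i-1}$, $P_i \cup \{q\}$, $P_{i+1}$.

By saturation, $P_i \cup \{q\}$ contains an $(i+1)$-cup or an $(n+1-i)$-cap. Combine the former with an $(n-1-i)$-cap of $P_{i+1}$, or the latter with an $(i-1)$-cup of $P_{i-1}$. Observation~\ref{obs:combine} gives an $n$-gon.
\end{proof}

\begin{proposition}\label{prop:far}
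If an admissible point $q$ lies in none of the disks, then $P \cup \{q\}$ contains an $n$-gon.
\end{proposition}

\begin{proof}
Say that $q$ is \emph{high} for $P_i$ if it is above all edge lines of some $i$-cup in $P_i$, and \emph{low} for $P_i$ if it is below all edge lines of some $(n-i)$-cap in $P_i$. Vacuously, $q$ is high for $P_1$ and low for $P_{n-1}$. For every other cluster it is high or low by Observation~\ref{obs:far}, because $\varphi_i$ maps the bounded set $K$ into $D_i$ when $\veps$ is small. Hence, for some $i$, the point $q$ is high for $P_i$ and low for $P_{i+1}$.

The corresponding $i$-cup and $(n-1-i)$-cap form a convex $(n-1)$-gon $G$, by (A) and Observation~\ref{obs:combine}. The only edges of $G$ that $q$ can be beyond are the bridges. If it is beyond exactly one, we are done. In the two remaining cases, we insert $q$ into a transversal to get an $n$-cap.
\begin{itemize}
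\item Suppose $q$ is beyond neither bridge. Then $q$ is inside $G$, so it lies above the line of one bridge $p_ip_{i+1}$. The vectors $q-p_i$ and $p_{i+1}-q$ have nearly the direction of $v_{i+1}-v_i$. This is because $q \in \conv(P_i \cup P_{i+1})$, and each of the two clusters is either a single point or centered in a disk that $q$ avoids. So $p_1\dots p_i\,q\,p_{i+1}\dots p_{n-1}$ is a cap for any transversal through this bridge.

\item Suppose $q$ is beyond both bridges. Then they are consecutive edges, so $i=1$ or $i=n-2$. If $i=1$, then $q$ lies in the angle opposite to the angle of $G$ at its vertex $p_1$. So $q$ is to the left of $p_1$, and the slope of $qp_1$ is between the slopes of the bridges. For a transversal through the bridge of smaller slope, $q\,p_1\dots p_{n-1}$ is a cap. If $i=n-2$, then likewise $p_1\dots p_{n-1}\,q$ is a cap for a transversal through the bridge of larger slope. \qedhere
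\end{itemize}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Any point in general position with $P$ can be moved slightly to become admissible, without crossing a line spanned by $P$. So it creates an $n$-gon, by Propositions~\ref{prop:near} and~\ref{prop:far}.

It remains to see that $P$ itself has no $n$-gon, for which we follow~\cite{ES61}. Let $G \subseteq P$ be in convex position with $|G| \ge 3$, and let $P_i$ and $P_j$ be the first and last clusters it meets. If $i=j$, then $G$ is the union of a cup and a cap with common ends, so $|G| \le i+(n-i)-2$.

Suppose $i<j$. By (A), the middle point of a $3$-cap in $P_i$ lies inside the triangle formed by the other two and any point of $P_j$. So $G \cap P_i$ is a cup, and similarly $G \cap P_j$ is a cap. Next, take $a \in P_i$, $b \in P_j$, and two points $p,p'$ of an intermediate cluster. The line $pp'$ separates $a$ from $b$ by (A), but the line $ab$ does not separate $p$ from $p'$ by (B). These four points are therefore not in convex position, and $G$ has at most one point in each intermediate cluster. Altogether,
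\[
|G| \le i+(j-i-1)+(n-j) = n-1. \qedhere
\]
\end{proof}

\section{A polynomial upper bound}\label{sec:poly}

To prove Theorem~\ref{thm:poly}, we construct a set without an $n$-gon that cannot be enlarged much without creating one. We use two classical results.
\begin{itemize}
\item A $(k,\ell)$-free set has at most $\binom{k+\ell-4}{k-2}$ points (Erd\H{o}s and Szekeres~\cite{ES35}).
\item A finite poset with no antichain of more than $M$ elements is a union of at most $M$ chains (Dilworth~\cite{Dilworth}).
\end{itemize}
The partial orders below are of the kind used by P\'or and Valtr~\cite{PV} and by Suk~\cite{Suk}. The projective transformation follows an idea of T\'oth and Valtr~\cite{TV}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Indices are taken modulo $7$. Let $u_j$ be the unit vector at angle $2\pi j/7$, and let $w_j$ be its counterclockwise rotation by $\pi/2$. For a small fixed $\eta>0$, put
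\[
c_j=u_j-\eta w_j, \qquad H_j=\{z : \langle z,w_j\rangle > -\eta\}, \qquad C_j=\{z : \langle z,w_j\rangle \ge |z|\sin(\pi/14)\}.
\]
The points $c_j$ form a regular heptagon. The boundary of $H_j$ passes through $c_j$, with $c_{j+1},c_{j+2},c_{j+3}$ strictly inside $H_j$ and the other three vertices strictly outside. Each $C_j$ is a closed cone of angle $6\pi/7$, so every point of the plane lies in at least three of these cones.

Take a circle that touches the boundary of $H_j$ at $c_j$ from inside $H_j$, and let $A_j$ consist of $n-7$ points on a very short arc of it around $c_j$. If the arcs are short enough, the following properties hold.
\begin{itemize}
\item[(a)] Every line spanned by $A_j$ has $C_j$ and $A_{j+1},A_{j+2},A_{j+3}$ strictly on one side, which we call its \emph{inner} side. It has $A_{j-1},A_{j-2},A_{j-3}$ strictly on the other side.
\item[(b)] No line meets three of the sets $\conv(A_j)$.
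\end{itemize}

The union $A$ of the seven sets is in general position, and we claim that it has no $n$-gon. Viewed with its inner side upward, $A_j$ is a cup. So by (a), three points of $A_j$ and a point of $A_{j-1}\cup A_{j-2}\cup A_{j-3}$ are never in convex position. Hence a convex polygon with at least three vertices in $A_j$ avoids these three sets, and has at most two vertices in each of $A_{j+1},A_{j+2},A_{j+3}$. It has at most $(n-7)+6$ vertices in all. Every other convex polygon in $A$ has at most $14<n$ vertices.

Let $P \supseteq A$ be a finite set in general position without an $n$-gon, and put $M=\binom{n+3}{5}$. It suffices to show that $|P| \le 35M^3$, since a largest such $P$ then exists and is saturated. Let $e_j$ be the segment joining the ends of $A_j$. For distinct $p,q \in P \cap C_j$, write $p \prec_j q$ if $p \in \conv(e_j \cup \{q\})$. This is a partial order, in which $p$ and $q$ are comparable exactly when the line $pq$ meets $e_j$.

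We claim that every antichain $Q$ of $\prec_j$ has at most $M$ points. Choose coordinates in which an endpoint $z$ of $e_j$ is the origin, $e_j$ lies on the $x$-axis, and $Q$ lies in the half-plane $y>0$. The projective map $(x,y) \mapsto (x/y,1/y)$ preserves convex position in this half-plane, and it sends $z$ to the upward point at infinity. The image of $Q$ is therefore generic and has no $n$-cap.

Suppose that this image contains a $7$-cup, coming from points $q_1,\dots,q_7$. Each line $q_sq_{s+1}$ has the other five points on the same side as $z$. This line misses $e_j$, because $Q$ is an antichain. By (a), the segment $e_j$ is the only edge of $\conv(A_j)$ visible from $q_s$, so the line misses all of $\conv(A_j)$. Thus it supports $A_j \cup \{q_1,\dots,q_7\}$. By (a), so does every line through two consecutive points of $A_j$. These $n$ points are then in convex position, a contradiction. Hence the image of $Q$ is $(7,n)$-free, and $|Q| \le M$.

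Finally, suppose that three distinct cones $C_i,C_j,C_k$ have more than $M^3$ points of $P$ in common. By Dilworth's theorem, more than $M^2$ of these form a $\prec_i$-chain. More than $M$ of those form a $\prec_j$-chain, and two of those are comparable in $\prec_k$. The line through these two points meets $e_i$, $e_j$, and $e_k$, contrary to (b). Since every point lies in three cones, we get $|P| \le \binom73 M^3 = 35M^3$.
\end{proof}

\section{Final remarks}\label{sec:remarks}

We have not tried to optimize the exponent in Theorem~\ref{thm:poly}. In the other direction, the semisaturation theorem of~\cite{DKMTWZ} gives $\sat_{\sf g}(n) \ge 2n-4$.

\begin{problem}
Is $\sat_{\sf g}(n)$ linear in $n$?
\end{problem}

Proposition~\ref{prop:transfer} turns upper bounds for cups and caps into upper bounds for polygons. We know no converse, so Theorem~\ref{thm:poly} leaves the following question open.

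\begin{problem}
Is $\sat_{\sf c}(k,\ell)$ bounded by a polynomial in $k$ and $\ell$?
\end{problem}

\end{document}
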